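\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\sph}{\mathrm{sph}}
\DeclareMathOperator{\Ad}{Ad}
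\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of metaplectic eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a connected reductive group over a number field. Hill and Loeffler
have constructed eigenvarieties which interpolate cohomological automorphic forms
on the metaplectic covers of $\bG$ that split at infinity. We give a short proof
of their theorem. None of Emerton's theorems on the locally analytic Jacquet
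functor is assumed: the finiteness statements all follow from one identity for a
Hecke operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Metaplectic groups and their cohomology}
\label{sect:setup}

Let $\bG$ be a connected reductive group over a number field $k$, and let
$\tilde\bG(\A)$ be a topological central extension of $\bG(\A)$ by a finite
abelian group $\mu$. We assume that the extension splits over $\bG(k)$ and over
the identity component of $G_\infty=\bG(k\otimes\mathbb R)$. Lifts of subgroups
will be marked with a hat. The purpose of this paper is to simplify the proof of
the interpolation theorem of Hill and Loeffler \cite{HL} for these groups.

Fix a prime $\fp$ of $k$ above $p$. Let $\cG$ be the restriction of scalars of
$\bG\times_k k_\fp$ to $\Q_p$, let $\fg$ be its Lie algebra, and let $G$ be the
preimage of $\cG(\Q_p)$ in $\tilde\bG(\A)$. Our coefficient field $E$ is a
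complete discretely valued subfield of $\mathbb C_p$ which splits $\cG$; we
replace it by a finite extension when convenient. We fix an injective character
$\varepsilon:\mu\to E^\times$. As in \cite{HL}, injectivity is no restriction,
since we may divide by the kernel. Finally we fix a tame level $\hat K^\fp$, with
Hecke algebra $\cH^\fp$, whose spherical part is a central subalgebra $\cH^\sph$.

For a small compact open subgroup $K\subset\bG(k_\fp)$, put
\[
 \tilde Y(K)=\hat\bG(k)\backslash\tilde\bG(\A)/\hat K_\infty^\circ\hat K^\fp\hat K,
\]
where $K_\infty^\circ$ is maximal compact in $G_\infty^\circ$. An algebraic
representation $W$ of $\cG$ over $E$ gives local systems $\mathcal V_W$ on these
spaces. We shall write $H^s_\cl(W)$ and $\bar H^s$ for the summands belonging to
$\varepsilon$ in
\[
 \varinjlim_K H^s(\tilde Y(K),\mathcal V_W)
 \quad\text{and}\quad
 E\otimes_{\cO_E}\varprojlim_n\varinjlim_K H^s(\tilde Y(K),\cO_E/p^n).
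\]
Both have commuting actions of $G$ and $\cH^\fp$, and the first is smooth and
admissible.

To state the results we need the following facts. They hold for any tower of
coverings of a finite complex whose Galois group is a compact $p$-adic Lie group
(\cite[\S2.1]{E1}, \cite{H2}; see also \cite[6.2.4]{E3}). The space $\bar H^s$ is
an admissible Banach representation, whose unit ball is the image of the integral
cohomology. Its locally analytic vectors $\bar H^s_\la$ form an admissible locally
analytic representation. There is a spectral sequence
\begin{equation}\label{ss}
 E_2^{r,s}=\Ext^r_\fg(W',\bar H^s_\la)\Rightarrow H^{r+s}_\cl(W),
\end{equation}
where a prime denotes the dual. One says that the \emph{edge map criterion} holds
in dimension $s$ if the $G\times\cH^\fp$-equivariant edge map
$H^s_\cl(W)\to\Hom_\fg(W',\bar H^s_\la)$ is bijective for all $W$.

\subsection{Classical points and eigenvarieties}

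Suppose that $\cG$ has a Borel subgroup $\cB$ over $\Q_p$, with Levi factor $\cT$.
Let $T$ be the preimage of $\cT(\Q_p)$ in $G$, and let $N\subset G$ be the unique
lift of the unipotent radical of $\cB(\Q_p)$. Let $\widehat Z$ be the rigid space
of continuous characters of the centre $Z$ of $T$. Differentiation maps
$\widehat Z$ to the dual $\check{\mathfrak t}$ of the Lie algebra of $\cT$. For
irreducible $W$ we put
\[
 \rep^s(W)=(W')^N\otimes H^s_\cl(W)_N,\qquad J^s=J_\cB(\bar H^s_\la),
\]
where $J_\cB$ is the locally analytic Jacquet functor (see \S\ref{sect:def}). On
an absolutely irreducible $T\times\cH^\fp$-subquotient of $\rep^s(W)$, the action
of $Z\times\cH^\sph$ is by a pair of characters $(\chi,\lambda)$. We call such
pairs \emph{classical points}. The main result of \cite{HL} is the following.

\begin{theorem}\label{main}\mbox{}
\begin{itemize}
\item[(a)] The representation $J^s$ of $T$ is essentially admissible. The pairs
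$(\chi,\lambda)$ with non-zero eigenspace $J^s[\chi,\lambda]$ are the points of a
rigid space $\Eig^s\subset\widehat Z\times\Spec\cH^\sph$, finite over
$\widehat Z$. There is a coherent sheaf of right $\cH^\fp$-modules on $\Eig^s$
whose fibres are the duals of these eigenspaces.
\item[(b)] The map $\Eig^s\to\check{\mathfrak t}$ has discrete fibres, and so
$\dim\Eig^s\le\dim\cT$.
\end{itemize}
If the edge map criterion holds in dimension $s$, then in addition:
\begin{itemize}
\item[(c)] The edge maps induce injections $\rep^s(W)\to J^s$, and every classical
point lies on $\Eig^s$.
\item[(d)] If $\chi$ is locally $(W')^N$-algebraic and of non-critical slope, then
$\rep^s(W)[\chi]\to J^s[\chi]$ is bijective, and every point of $\Eig^s$ above
$\chi$ is classical.
\end{itemize}
\end{theorem}

The criterion is automatic for $s=0$. We shall also reprove the cases $s=1,2$. For
$\bG$ semi-simple and simply connected, write $\bG=\bG_1\times\bG_2$, where
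$\bG_2$ is the product of those $k$-simple factors which are compact at infinity.

\begin{theorem}\label{edge}
If $\bG$ is semi-simple and simply connected, then the edge map criterion holds in
dimension $1$. If moreover the congruence kernel is finite and the cover does not
split over $\bG_1(\A)$, then it holds in dimension $2$.
\end{theorem}

In \cite[Theorem 1.4.2]{HL} the last hypothesis appears as ``$\varepsilon$ is
non-trivial''. The proof there (\S4.3) is for the canonical covers of absolutely
simple groups of positive real rank, and for these the two conditions agree. For
arbitrary covers, non-triviality of $\varepsilon$ is not enough; see
Remark~\ref{split}.

\subsection{The locally analytic Jacquet functor}

Most of the work lies in the following local result, which is Theorems 1.5.1 and
1.5.2 of \cite{HL}. Here $\cG$ need not be quasi-split.

\begin{theorem}\label{local}
Let $\cP$ be a parabolic subgroup of $\cG$ over $\Q_p$. Let $M\subset G$ be the
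preimage of a Levi factor, and $N$ the lift of the unipotent radical.
\begin{itemize}
\item[(a)] If $V$ is an admissible or essentially admissible locally analytic
representation of $G$, then $J_\cP(V)$ is an essentially admissible representation
of $M$.
\item[(b)] If $\pi$ is an admissible smooth representation of $G$ and $W$ is
algebraic, then $\pi_N$ is admissible and
$J_\cP(\pi\otimes W)\cong\pi_N\otimes W^N$ canonically.
\end{itemize}
\end{theorem}

\subsection{Relation to earlier work}

Hill and Loeffler prove Theorem~\ref{local}(a) by checking that Emerton's long
argument for linear groups \cite[\S\S3.2, 4.1, 4.2]{E2} survives on a cover. That
argument studies the analytic vectors for a sequence of rigid analytic subgroups
and for their intersections with conjugates. From these it builds a compatible
system of modules, to which a general criterion on finite slope parts is applied.
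The later derived constructions \cite{Fu,Lee} rest on the same foundations.

We shall not build such a system. We extend scalars in $J_\cP(V)'$ to an
\emph{arbitrary} Banach algebra $A$, and only then choose a subgroup of $G$, small
enough for $A$. The tautological map from $V'$ to the resulting $A$-module is a
Hecke eigenvector. One formula (Lemma~\ref{key}) shows both that this module is a
quotient of a Banach module and that the quotient map is compact. The module is
therefore finitely generated. No rigid analytic groups are needed, and the cover
plays no role, so Emerton's theorem over $\Q_p$ is reproved as well. The same
formula gives the discreteness of the fibres and the admissibility of $\pi_N$.

The idea that the Hecke operator improves analyticity, and is therefore compact,
is taken from \cite{E2}. The passage from a compact surjection to finite
generation is the Cartan--Serre argument, in the form used by Kiehl \cite{Ki}.
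Section~\ref{sect:smooth} follows the method of Jacquet and Casselman, as in
\cite[\S4.3]{E2} (see also \cite{ST2}). The small slope argument is Emerton's
\cite[\S4.4]{E2}, and is included for completeness.

In Theorem~\ref{edge}, the use of Whitehead's lemmas and of the congruence kernel
is due to Hill \cite{H1}. For linear groups, the description of completed
cohomology in dimension $1$ by means of profinite completions is familiar (compare
\cite{CE,Ca}). Using it, we replace the spectral sequences of
\cite[\S4.3]{HL}, and the calculation there of $H^2$ of the tame level, by one
inflation--restriction sequence. We do not discuss the refinements for metaplectic
tori in \cite[\S6]{HL}, on which the theorems above do not depend.

\section{Background on $p$-adic representation theory}

\subsection{Coadmissible modules}

Modules will be right modules with a jointly continuous action, and norms on
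algebras will be submultiplicative. Completed tensor products are Hausdorff, and
they preserve surjections of Fr\'echet spaces.

Let $R=\varprojlim R_i$ be a Fr\'echet--Stein algebra \cite[\S3]{ST}. In
particular the $R_i$ are Noetherian Banach algebras, obtained by completing $R$
for a defining sequence of seminorms. A Fr\'echet module $X$ is
\emph{coadmissible} if $X=\varprojlim X_i$ topologically, with $X_i$ finitely
generated over $R_i$ and $X_{i+1}\otimes_{R_{i+1}}R_i=X_i$.

\begin{lemma}\label{coadm}
A Fr\'echet $R$-module $X$ is coadmissible if and only if $X\hot_RA$ is finitely
generated over $A$ for every continuous homomorphism from $R$ to a Banach algebra
$A$. The generators may then be taken in the image of $X$.
\end{lemma}

\begin{proof}
If $X$ is coadmissible, then $X\otimes_RR_i=X_i$, and this module is generated by
finitely many elements of $X$ \cite[Corollary 3.1]{ST}. The identification is
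topological, as $X_i$ is a topological quotient of some $R_i^r$. Since $R\to A$
factors through some $R_i$, the condition is necessary.

Conversely put $X_i=X\hot_RR_i$. Since $X$ is a quotient of
$X\hot R=\varprojlim X\hot R_i$, the $X_i$ are the completions of $X$ for a
defining sequence of seminorms. Hence $X=\varprojlim X_i$. Also
$X_{i+1}\hot_{R_{i+1}}R_i=X_i$, and the completion is superfluous for finitely
generated modules over Noetherian Banach algebras.
\end{proof}

\subsection{Locally analytic representations}

We recall some standard material from \cite{Sch} and \cite[\S\S1.1, 5.1, 6.4]{E3}.
Strong duality exchanges spaces of compact type with nuclear Fr\'echet spaces, and
closed subspaces with Hausdorff quotients. If $F$ is nuclear Fr\'echet and $V$ has
compact type, then the space $\mathcal L_b(F,V)$ of continuous linear maps has
compact type, and its dual is $V'\hot F$.

Let $\cD(\scH)$ be the algebra of locally analytic distributions on a compact
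$p$-adic Lie group $\scH$. A locally analytic action of $\scH$ on a space $V$ of
compact type amounts to a $\cD(\scH)$-module structure on $V'$, with
$(xh)(v)=x(hv)$. The map $\scH\to\cD(\scH)$ is continuous, and its image spans a
dense subspace. The same is true of $Z\to\cO(\widehat Z)$, for a topologically
finitely generated abelian $p$-adic Lie group $Z$. Every finite-dimensional
continuous representation of $Z$ is an $\cO(\widehat Z)$-module.

Let $Z_G$ be the centre of $G$. A locally analytic representation $V$ of $G$ of
compact type is \emph{admissible} if $V'$ is coadmissible over $\cD(\scH)$. It is
\emph{essentially admissible} if the actions of $Z_G$ and $\scH$ make $V'$ a
coadmissible module over the Fr\'echet--Stein algebra
$\cO(\widehat Z_G)\hot\cD(\scH)$. Here $\scH$ is one, or equivalently every,
compact open subgroup. The same definitions apply to $M$.

\section{Completed cohomology in small dimensions}

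In this section $\bG=\bG_1\times\bG_2$ is semi-simple and simply connected. Recall
that $G_\infty$ is then connected, and that $\bG_1(k)G_{1,\infty}$ is dense in
$\bG_1(\A)$ by strong approximation \cite[Chapter 7]{PR}.

\subsection{Calculation of $\bar H^0$ and $\bar H^1$}

Choose $K=K_1\times K_2$ torsion-free. The space $\tilde Y(K)$ has finitely many
components $\Gamma\backslash G_\infty/K_\infty^\circ$. Each $\Gamma$ has finite
index in a congruence subgroup, and embeds in $K$ after conjugation in
$\bG(k_\fp)$. The projection of $\Gamma$ to $\bG_2(k)$ is finite and embeds in
$K_2$, so $\Gamma\subset\bG_1(k)$. By strong approximation the closure of $\Gamma$
in $\bG_1(\A_f)$ is open, and so its closure $\Lambda$ in $K$ is open in $K_1$.
Since $\Gamma$ is finitely generated, Shapiro's lemma gives, for $s\le1$,
\begin{equation}\label{shapiro}
 \varinjlim_{K'\subset K}H^s(\tilde Y(K'),\cO_E/p^n)
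 =\bigoplus_\Gamma H^s(\Gamma,\cC(K,\cO_E/p^n)),
\end{equation}
where $\cC$ denotes continuous functions.

\begin{proposition}\label{H0}
We have $\Ext^r_\fg(W',\bar H^0_\la)=0$ for $r=1,2$. If the cover does not split
over $\bG_1(\A)$, then $\bar H^0=0$.
\end{proposition}

\begin{proof}
By \eqref{shapiro}, $\bar H^0$ is a summand of
$\bigoplus_\Gamma\cC((\Lambda\backslash K_1)\times K_2,E)$. As a module over
$\fg=\fg_1\oplus\fg_2$, the space $\bar H^0_\la$ is therefore a summand of a
finite sum of copies of $C=\cC^\la(K_2,E)$, with $\fg_1$ acting trivially. As a
$K_2$-module, $W\otimes C$ is a sum of copies of $C$, so it has no higher
$\fg_2$-cohomology, by the Poincar\'e lemma. Hence
$H^r(\fg,W\otimes C)=H^r(\fg_1,(W\otimes C)^{\fg_2})$. The coefficients are a
direct sum of finite-dimensional $\fg_1$-modules, so this vanishes for $r=1,2$ by
Whitehead's lemmas.

Elements of $\bar H^0$ are continuous functions on
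$\hat\bG(k)\backslash\tilde\bG(\A)$, constant on connected components. They are
therefore left-invariant under the closure $\Sigma$ of
$\hat\bG_1(k)\hat G_{1,\infty}$. The covering map is closed, so $\Sigma$ maps onto
$\bG_1(\A)$. If $\Sigma\cap\mu=1$, then $\Sigma$ is a topological splitting.
Otherwise a non-trivial element of $\mu$ acts trivially on $\bar H^0$, which
forces $\bar H^0=0$ because $\varepsilon$ is injective.
\end{proof}

\begin{proposition}\label{H1}
If the congruence kernel is finite, then $\bar H^1=0$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the kernel of the map from the profinite completion of $\Gamma$
onto $\Lambda$. The module $C_n=\cC(K,\cO_E/p^n)$ is a union of finite
$\Gamma$-modules and $\Gamma$ is finitely generated, so every cocycle
$\Gamma\to C_n$ extends continuously to the profinite completion. As a
$\Lambda$-module $C_n$ is coinduced, so $H^1_\cts(\Lambda,C_n)=0$.
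Inflation--restriction now gives injections
$H^1(\Gamma,C_n)\to\Hom_\cts(\Delta,C_n)$, and in the limit
\[
 \varprojlim_nH^1(\Gamma,C_n)\hookrightarrow\Hom_\cts(\Delta,\cC(K,\cO_E)).
\]
Let $\phi$ belong to the right hand side. Its target is torsion-free, so $\phi$
kills the intersection of $\Delta$ with the congruence kernel. It thus factors
through a compact open subgroup of $\bG_1(\A_f^\fp)$. This contains with finite
index a product $\prod_{\fq\ne\fp}K_\fq$ of compact open subgroups. Each $K_\fq$
has perfect Lie algebra, and hence finite topological abelianization. So $\phi$
vanishes on each $K_\fq$, and by continuity on their product. Therefore $\phi=0$.
\end{proof}

\subsection{The edge map}

\begin{proof}[Proof of Theorem~\ref{edge}]
In \eqref{ss} we have $E_2^{1,0}=E_2^{2,0}=0$ by Proposition~\ref{H0}, which gives
the case $s=1$. Under the further hypotheses the two bottom rows vanish, by
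Propositions~\ref{H0} and~\ref{H1}, which gives the case $s=2$.
\end{proof}

\begin{remark}\label{split}
Take the split double cover of $\mathrm{SL}_d/\Q$ with $d$ large, $\varepsilon$
non-trivial and $W$ trivial. The congruence kernel is trivial, so $\bar H^0=E$ and
$\bar H^1=0$. Thus $E_3^{3,0}=H^3(\mathfrak{sl}_d,E)\ne0$, whereas $H^3_\cl(W)=0$
by Borel's theorem \cite{Bo}. The differential $E_3^{0,2}\to E_3^{3,0}$ is
therefore non-zero, and the edge map in dimension $2$ is not surjective. This is
the obstruction found for linear groups in \cite{H1}.
\end{remark}

\section{The metaplectic Jacquet functor}

\subsection{Definition of the functor}
\label{sect:def}

We use the notation of Theorem~\ref{local}; the lift $N$ is unique and is
normalized by $M$ \cite[Appendix I]{MW}. Let $Z$ be the centre of $M$. If $t\in M$
has central image in the Levi factor, then its commutators with $M$ lie in $\mu$,
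and so $t^{|\mu|}\in Z$.

Fix compact open subgroups $N_0\subset N$ and $M_0\subset M$, with $M_0$
normalizing $N_0$. The monoid $M^+=\{m\in M:mN_0m^{-1}\subset N_0\}$ acts on the
$N_0$-invariants of any representation of $G$ by
\[
 U_mv=[N_0:mN_0m^{-1}]^{-1}\sum_{u\in N_0/mN_0m^{-1}}umv .
\]
Put $Z^+=Z\cap M^+$. For $V$ locally analytic of compact type, one defines
\[
 J_\cP(V)=\mathcal L_{b,Z^+}(\cO(\widehat Z),V^{N_0}),
\]
the space of continuous $Z^+$-equivariant linear maps. Here $\cO(\widehat Z)$ acts
through the source and $M^+$ through the target. Together these give an action of
$M=ZM^+$. The functor evidently preserves injections. A $\chi$-eigenvector for $Z$
is a map $f$ which factors through evaluation at $\chi$, so $f\mapsto f(1)$ gives
\begin{equation}\label{eigen}
 J_\cP(V)[\chi]=\{v\in V^{N_0}:U_tv=\chi(t)v\text{ for all }t\in Z^+\}.
\end{equation}

\subsection{An identity for the Hecke operator}

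Choose a lattice $\fl=\fl^-\oplus\fl^0\oplus\fl^+$ in
$\fg=\bar\fn\oplus\mathfrak m\oplus\fn$. Choose $z\in Z^+$ which contracts $N$ and
satisfies $\Ad(z^{-1})\fl^-\subset p\fl^-$. A suitable power of a lift of $\nu(p)$
will do, where $\nu$ is a cocharacter defining $\cP$ and its Levi factor. We write
$U=U_z$ and $q=[N_0:zN_0z^{-1}]$.

After multiplying $\fl$ by a large power of $p$, we have
$[\fl,\fl]\subset p^2\fl$, and the sets $\scH_n=\exp(p^n\fl)$ are uniform open
subgroups of $G$, normal in $\scH_0$. The three summands of $\fl$ give
decompositions
\[
 \scH_n=\scH_n^-\scH_n^0\scH_n^+,\qquad
 z^{-1}\scH_n^-z\subset\scH_{n+1}^-,\quad \scH_n^0\subset M,\quad\scH_n^+\subset N .
\]
Conjugating all the $\scH_n$ by a power of $z$, we may assume that
$N_0\subset\scH_0$. From now on $n$ is always large enough that
$\scH_n^0\subset M_0$ and $\scH_n^+\subset zN_0z^{-1}$. For $h\in\scH_n$ and
$u\in N_0$, write $u^{-1}hu=h^-h^0h^+$. Then
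\begin{equation}\label{group}
 h\cdot uz=uz\cdot(z^{-1}h^-z)\cdot h^0\cdot(z^{-1}h^+z),
\end{equation}
and the last three factors lie in $\scH_{n+1}$, $\scH_n^0$ and $N_0$ respectively.

We next introduce norms. Exponentiating bases of $p^n\fl^-$, $p^n\fl^0$ and
$p^n\fl^+$, in that order, gives an ordered basis $h_1,\dots,h_d$ of $\scH_n$. For
$a\in\Z_{\ge0}^d$ put
\[
 e_a=\Big(\frac{h_1-1}{p}\Big)^{a_1}\cdots\Big(\frac{h_d-1}{p}\Big)^{a_d}\in E[\scH_n].
\]
Every element of $\cD(\scH_n)$ is uniquely a convergent series $\sum c_ae_a$, and
$\sup|c_a|$ is a continuous submultiplicative norm. This is
\cite[\S4, Proposition 4.2]{ST}, applied with $r=p^{-1/2}$ to the $p$-valuation
equal to $j+2$ on $\scH_{n+j}\setminus\scH_{n+j+1}$. Let $D_n$ be the completion.
It is a Banach algebra with orthonormal basis $(e_a)$. The binomial theorem gives
$\|h-1\|\le p^{-1}$ for $h\in\scH_n$, and $\|h_i^p-1\|\le p^{-2}$.

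By Mahler's theorem, a continuous function $f$ from $\scH_n$ to a Fr\'echet space
extends to a continuous linear map on $D_n$ if and only if the values $f(e_a)$ are
bounded. The extension is unique. We shall use three such extensions.
\begin{itemize}
\item For $u\in N_0$, the map $h\mapsto u^{-1}hu$ extends to $c_u:D_n\to D_n$,
since $\|u^{-1}e_au\|\le1$.
\item The inclusion of groups extends to $\iota:D_{n+1}\to D_n$, and
$\|\iota(e_a)\|\le p^{-|a|}$. Thus \emph{$\iota$ is a norm limit of maps of finite
rank}.
\item Let $A$ be a Banach algebra with a continuous homomorphism
$\scH_n^0\to A^\times$, such that
\begin{equation}\label{small}
 \|h-1\|_A\le p^{-1}\quad\text{for all }h\in\scH_n^0 .
\end{equation}
Then $h^-h^0h^+\mapsto z^{-1}h^-z\otimes h^0$ extends to
$\Theta:D_n\to D_{n+1}\hot A$. Indeed, $e_a=e_{a^-}e_{a^0}e_{a^+}$ is sent to $0$
if $a^+\neq0$, and otherwise to $z^{-1}e_{a^-}z\otimes e_{a^0}$, which has norm at
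most $1$.
\end{itemize}

Now let $V$ be admissible or essentially admissible. Accordingly, let $R(\scH)$
denote $\cD(\scH)$ or $\cO(\widehat Z_G)\hot\cD(\scH)$. Then $X=V'$ is coadmissible
over every $R(\scH_n)$. We think of a continuous linear map $w$ from $X$ to a
Fr\'echet space $Q$ as a vector of $V$ with coefficients in $Q$.

\begin{definition}
The map $w$ has \emph{level $n$} if, for every $x\in X$, the function
$h\mapsto w(xh)$ on $\scH_n$ extends to a continuous linear map $w_x:D_n\to Q$.
\end{definition}

In this case $(x,\delta)\mapsto w_x(\delta)$ is jointly continuous, since the maps
$x\mapsto w(xe_a)$ are equicontinuous by the Banach--Steinhaus theorem. When $Q$
is an $A$-module, we extend $w_x$ to an $A$-linear map $D_n\hot A\to Q$.

\begin{lemma}\label{key}
Let $A$ satisfy \eqref{small}, and let $Q$ be a countable projective limit of
Banach $A$-modules. Let $w:X\to Q$ be a continuous linear map with
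\[
 w(xu)=w(x)\quad(u\in N_0),\qquad w(xh)=w(x)h\quad(h\in\scH_n^0).
\]
Put $(Uw)(x)=q^{-1}\sum_u w(xuz)$, where $u$ runs over representatives of
$N_0/zN_0z^{-1}$.
\begin{itemize}
\item[(a)] If $w$ has level $n$, then so does $Uw$, and
\begin{equation}\label{formula}
 (Uw)_x=q^{-1}\sum_u w_{xuz}\circ(\iota\otimes1)\circ\Theta\circ c_u .
\end{equation}
\item[(b)] If $Uw=w\cdot b$ for some $b\in A^\times$, then $w$ has level $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{group}, for $h\in\scH_n$ we have
\[
 w(xhuz)=w(xuz\cdot z^{-1}h^-z)\,h^0=w_{xuz}(\Theta(c_uh)).
\]
The right hand side extends to $D_n$ as soon as $w$ has level $n+1$. This proves
(a), and also shows that $U$ takes maps of level $n+1$ to maps of level $n$. The
same holds with $n$ replaced by any larger integer.

In (b) we may assume that $Q$ is Banach, since boundedness can be tested in each
term of the limit. Then $w$ factors through a Banach module $X_i$ over one of the
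Banach algebras $R_i$ defining $R(\scH_0)$. By continuity, there is an $m\ge n$
such that $\|h-1\|\le p^{-1}$ in $R_i$ for all $h\in\scH_m$. Hence $w$ has level
$m$. Since $w=(Uw)b^{-1}$, we may lower the level one step at a time until we
reach $n$.
\end{proof}

\subsection{Essential admissibility}

\begin{proof}[Proof of Theorem~\ref{local}(a)]
The space $J=J_\cP(V)$ is closed in $\mathcal L_b(\cO(\widehat Z),V)$. It therefore
has compact type, and $J'$ is a quotient of $X\hot\cO(\widehat Z)$ as a module over
$S=\cO(\widehat Z)\hot\cD(M_0)$. In particular $J$ is locally analytic. Let
$S\to A$ be a continuous homomorphism to a Banach algebra. By Lemma~\ref{coadm},
we must show that $Q=J'\hot_SA$ is finitely generated over $A$.

Let $w:X\to Q$ send $x$ to the class of the functional $f\mapsto x(f(1))$. It
induces a surjection $X\hot A\to Q$, so $Q$ is a projective limit of Banach
$A$-modules. By the definition of $J$, the map $w$ is invariant under $N_0$,
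equivariant for $M_0$ and for $Z_G\subset Z^+$, and satisfies $Uw=w\cdot z$.
Choose $n$ so that \eqref{small} holds, as we may by continuity. As $z$ is a unit
in $A$, Lemma~\ref{key}(b) shows that $w$ has level $n$.

Consider the continuous map
\[
 X\hot D_n\hot A\to Q,\qquad x\otimes\delta\otimes b\mapsto w_x(\delta)b .
\]
It is surjective, as one sees by taking $\delta=1$. We have
$w_{xh}(\delta)=w_x(h\delta)$ for $h\in\scH_n$, and $w_{xt}(\delta)=w_x(\delta)t$
for $t\in Z_G$. By density, the map factors through
$X\hot_{R(\scH_n)}(D_n\hot A)$. Applying Lemma~\ref{coadm} to $X$ and the Banach
algebra $D_n\hot A$, we find $x_1,\dots,x_r\in X$ for which the $A$-linear map
\[
 \Phi=(w_{x_1},\dots,w_{x_r}):(D_n\hot A)^r\to Q
\]
is surjective. By the open mapping theorem, $Q$ is a Banach module for the
quotient norm.

By \eqref{formula}, the components of $\Phi$ are
\[
 \delta\otimes b\mapsto
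 q^{-1}\sum_u w_{x_juz}\big((\iota\otimes1)\Theta(c_u\delta)\big)\,z^{-1}b .
\]
Replace $\iota$ here by a nearby map $\iota'$ of finite rank. We obtain an
$A$-linear map $\Phi'$ with $\|\Phi-\Phi'\|<1$, and $\Phi'$ is still surjective,
by successive approximation. Its image lies in the $A$-submodule generated by the
finitely many finite-dimensional spaces $w_{x_juz}(\iota'D_{n+1})$. Hence $Q$ is
finitely generated.
\end{proof}

\subsection{Locally algebraic representations}
\label{sect:smooth}

\begin{proof}[Proof of Theorem~\ref{local}(b)]
By \eqref{group}, if $v\in\pi^{N_0}$ is fixed by $\scH_n^0$ and $\scH_{n+1}$, then
$Uv$ is fixed by $\scH_n$. In particular $U$ preserves the finite-dimensional
spaces $\pi^{N_0\scH_n}$, which exhaust $\pi^{N_0}$. We therefore have an
$M^+$-stable decomposition $\pi^{N_0}=\pi_\nil\oplus\pi_\fs$, with $U$ locally
nilpotent on $\pi_\nil$ and bijective on $\pi_\fs$.

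For $m>n$, the vectors of $\pi_\fs$ fixed by $\scH_n^0$ and $\scH_m$ form a
finite-dimensional space. The operator $U$ maps this space onto itself, and also
into $\pi^{\scH_{m-1}}$. By descending induction, the $\scH_n^0$-invariants of
$\pi_\fs$ lie in $\pi^{\scH_n}$, and so are finite-dimensional.

The map $\pi^{N_0}\to\pi_N$ is $M^+$-equivariant, and is surjective by averaging
over $N_0$. The groups $z^{-j}N_0z^j$ exhaust $N$. Hence $v$ lies in the kernel if
and only if its average $z^{-j}U^jv$ over one of these groups is zero. So the
kernel is $\pi_\nil$, and $\pi_N\cong\pi_\fs$ is admissible.

The Lie algebra $\fn$ kills $\pi$, and $W^\fn=W^N$. Therefore
\[
 (\pi\otimes W)^{N_0}=(\pi_\nil\otimes W^N)\oplus(\pi_N\otimes W^N).
\]
This space has countable dimension, so every $f\in J_\cP(\pi\otimes W)$ has finite
rank, by Baire's theorem. Since $z$ is a unit in $\cO(\widehat Z)$, the operator
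$U$ is surjective on the image of $f$. This image thus lies in $\pi_N\otimes W^N$.
By admissibility the latter is a union of finite-dimensional continuous
representations of $Z$, and so is an $\cO(\widehat Z)$-module. As $Z^+$ generates
$Z$, the map $f$ is $\cO(\widehat Z)$-linear by density. Hence $f\mapsto f(1)$ is
the required isomorphism.
\end{proof}

\subsection{Eigenvectors of a given weight}

From now on $\cP=\cB$ is a Borel subgroup, so that $Z$ is open in $M=T$.

\begin{proposition}\label{fibres}
Let $V$ be admissible and let $\Omega\subset\widehat Z$ be an affinoid. Only
finitely many $\chi\in\Omega$ with a given derivative have $J_\cB(V)[\chi]\ne0$.
\end{proposition}

\begin{proof}
We may assume that the derivative is defined over $E$. Choose $n$ so that
$\scH_n^0\subset Z$ and $|\chi(h)-1|\le p^{-2}$ for all $h\in\scH_n^0$ and
$\chi\in\Omega$. The characters in question then have a common restriction
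$\omega:\scH_n^0\to E^\times$, obtained by exponentiating the derivative.

The vectors of level $n$ in $V=X'$ form the dual Banach space of
$X\hot_{\cD(\scH_n)}D_n$. By Lemma~\ref{coadm}, this has a closed embedding
$v\mapsto(v_{x_j})_j$ in $(D_n')^r$. Let $F$ be the closed subspace of vectors
which are fixed by $N_0$ and on which $\scH_n^0$ acts by $\omega$. We apply
Lemma~\ref{key}(a) with $A=Q=E$. It shows that $U$ preserves $F$, and that
$U:F\to(D_n')^r$ is a norm limit of maps of finite rank. As $E$ is discretely
valued, $F$ has a closed complement in $(D_n')^r$, so $U$ is compact on $F$.

By \eqref{eigen} and Lemma~\ref{key}(b), each of our characters has an eigenvector
in $F\otimes_E\bar E$, and these are linearly independent. Their $U$-eigenvalues
$\chi(z)$ are bounded away from $0$, since $z$ is a unit on $\Omega$. A compact
operator has only finitely many such eigenvalues, counted with multiplicity
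\cite{Se}.
\end{proof}

\subsection{Small slope vectors}

Let $\mathcal S$ be the maximal $\Q_p$-split subtorus of $\cT$. The \emph{slope}
of a character $\chi$ of $Z$ is the element of $\Q\otimes X^*(\mathcal S)$ such
that $\langle\slope(\chi),\nu\rangle=\ord\chi(t)$ whenever $\nu$ is a cocharacter
and $t\in Z$ lifts $\nu(p)$. Let $2\rho$ be the sum of the positive roots of $\cT$
over $E$.

Let $W$ be irreducible of highest weight $\psi$, and suppose $\chi=\theta\psi$
with $\theta$ smooth. For a simple root $\alpha$, put
$m_\alpha=\langle\psi,\alpha^\vee\rangle+1$. One says that $\chi$ has
\emph{critical slope} if, for some simple $\alpha$, the element
\begin{equation}\label{critical}
 \slope(\chi)+(2\rho-m_\alpha\alpha)|_{\mathcal S}
 =\slope(\theta)+(s_\alpha(\psi+\rho)+\rho)|_{\mathcal S}
\end{equation}
lies in the cone spanned by the positive restricted roots \cite[\S5.4]{HL}.

\begin{proposition}\label{slopes}
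Suppose that $V$ has a $G$-invariant norm and that $\chi$ has non-critical slope.
Then every $v$ in the eigenspace \eqref{eigen} lies in the image of
$W\otimes\Hom_\fg(W,V)\to V$.
\end{proposition}

\begin{proof}
The vector $v$ is killed by $\fn$ and has weight $\psi$. Put
$y_\alpha=f_\alpha^{m_\alpha}$ in the enveloping algebra, where $f_\alpha$ spans
the root space of $-\alpha$. In the Verma module of highest weight $\psi$, the
classes of the $y_\alpha$ are killed by $\fn$ and generate the kernel of the map
onto $W$ \cite[\S21]{Hu}. It is therefore enough to prove that $y_\alpha v=0$ for
each simple $\alpha$.

The adjoint action of $\cB$ on the enveloping algebra descends to the Verma
module. It fixes the class of $y_\alpha$ up to the character $\alpha^{-m_\alpha}$.
For $u\in N$ and $t\in T$, the vector $utv$ is again killed by $\fn$ and of weight
$\psi$, so
\[
 ut\,y_\alpha v=(\Ad(ut)y_\alpha)\,utv=\alpha(t)^{-m_\alpha}y_\alpha\,utv .
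\]
Thus $y_\alpha v$ is fixed by $N_0$, and $U_t$ multiplies it by
$\chi(t)\alpha(t)^{-m_\alpha}$ for $t\in Z^+$. The operator
$[N_0:tN_0t^{-1}]\,U_t$ does not increase the invariant norm, and the index has
the same valuation as $(2\rho)(t)$. If $y_\alpha v\ne0$, we conclude that
\[
 \ord\big(\chi(t)\,\alpha(t)^{-m_\alpha}\,(2\rho)(t)\big)\ge0\qquad(t\in Z^+).
\]
Every strictly dominant cocharacter of $\mathcal S$ has a positive multiple $\nu$
for which $\nu(p)$ lifts to $Z^+$. So \eqref{critical} is non-negative on the open
dominant chamber, and hence on its closure. By duality of cones $\chi$ has
critical slope, a contradiction.
\end{proof}

\subsection{The eigenvariety}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $V=\bar H^s_\la$. It is admissible, and the integral cohomology provides a
$G$-invariant norm.

(a) By Theorem~\ref{local}(a), $J^s$ is essentially admissible. If we take
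$M_0\subset Z$, then $\cO(\widehat Z)\hot\cD(M_0)$ acts on $(J^s)'$ through
$\cO(\widehat Z)$. By Lemma~\ref{coadm}, $(J^s)'$ is coadmissible over
$\cO(\widehat Z)$. It is therefore the module of sections of a coherent sheaf
$\mathcal E$ on $\widehat Z$, whose fibre at $\chi$ is dual to $J^s[\chi]$.

The algebra $\cH^\sph$ generates a coherent commutative subalgebra $\mathcal A$ of
the sheaf of endomorphisms of $\mathcal E$. We put $\Eig^s=\Spec\mathcal A$, which
is finite over $\widehat Z$. Regarded as a sheaf on $\Eig^s$, $\mathcal E$ has
fibre $J^s[\chi,\lambda]'$ at $(\chi,\lambda)$. These fibres are non-zero by
Nakayama's lemma, since $\mathcal A$ acts faithfully. Conversely, a non-zero
eigenspace gives a character of $\mathcal A$, and so a point of $\Eig^s$.

(b) This follows from Proposition~\ref{fibres} and the finiteness in (a).

(c) Since $W'$ is absolutely irreducible over $\fg$, the evaluation map
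$W'\otimes\Hom_\fg(W',V)\to V$ is injective. The edge map criterion identifies its
source with $W'\otimes H^s_\cl(W)$. Applying $J_\cB$ and Theorem~\ref{local}(b),
we obtain the injection $\rep^s(W)\to J^s$.

As $H^s_\cl(W)_N$ is admissible and $Z$ is open, $\rep^s(W)$ is a union of
finite-dimensional representations of $T\times\cH^\fp$. Since $Z$ and $\cH^\sph$
are central, a pair $(\chi,\lambda)$ occurs in an absolutely irreducible
subquotient if and only if $\rep^s(W)[\chi,\lambda]\ne0$. Hence every classical
point lies on $\Eig^s$.

(d) By Proposition~\ref{slopes}, applied to $W'$, the eigenspace \eqref{eigen} for
$V$ lies in the subrepresentation $W'\otimes H^s_\cl(W)$. Using \eqref{eigen} for
this subrepresentation, we obtain $J^s[\chi]=\rep^s(W)[\chi]$. So
$\rep^s(W)[\chi,\lambda]\neq0$ for every point $(\chi,\lambda)$ of $\Eig^s$ above
$\chi$, and such a point is classical.
\end{proof}

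\end{document}
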